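\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A uniform Ponzano--Regge formula]
{A Uniform Ponzano--Regge Formula and a Bernstein Inequality for Racah Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C45; Secondary 39A06, 41A17, 41A60, 81Q20}
\keywords{Racah polynomials, $6j$ symbols, Ponzano--Regge formula,
Bernstein-type inequality, Hahn polynomials, Erd\'elyi--Magnus--Nevai conjecture}

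\begin{document}

\begin{abstract}
A Wigner $6j$ symbol determines a tetrahedron with edges $j_i+\frac12$, face
areas $A_1,\dots,A_4$ and real or imaginary volume $V$. We prove that
\[
 \{6j\}^2\le\frac{C}{|V|+(A_1A_2A_3A_4)^{1/3}}
\]
for all spins, with an absolute constant. We also prove that, whenever $V^2>0$,
the Ponzano--Regge formula holds with error $O(A_1A_2A_3A_4/V^3)$ relative to its
amplitude, with no assumption on the relative sizes of the spins. Both orders are
optimal. The results hold for Racah polynomials with arbitrary nonnegative real
parameters. The Erd\'elyi--Magnus--Nevai and Krasikov bounds for Jacobi
polynomials with $\alpha,\beta\ge0$ are a limiting case. The proof integrates the
Racah difference equation along vertical lines in the complex plane and crosses
the turning points by means of an exact Sonin identity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

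Let $N\ge1$ be an integer, let $\alpha,\beta,\gamma\ge0$, and put
\begin{gather*}
 a=\tfrac12(N+\alpha+\beta),\quad b=\tfrac12(N+\beta+\gamma),\quad
 c=\tfrac12(N+\alpha+\gamma),\quad d=\tfrac12N,\\
 (e_1,e_2,e_3,e_4)=(a-b,\ c-d,\ c+d,\ a+b),\\
 x_k=c-d+\tfrac12+k,\qquad y_n=a-d+\tfrac12+n\qquad(0\le k,n<N),\\
 w(z)=\frac{\Gamma(z+\frac12+e_1)\,\Gamma(z+\frac12+e_2)\,
 \Gamma(e_4+\frac12+z)\,\Gamma(e_4+\frac12-z)}
 {\Gamma(z+\frac12-e_1)\,\Gamma(z+\frac12-e_2)\,
 \Gamma(e_3+\frac12+z)\,\Gamma(e_3+\frac12-z)} .
\end{gather*}
The Racah polynomials $p_n$, taken with positive leading coefficients, are
orthonormal for the masses $x_kw(x_k)$ at the points $x_k^2$. They stand at the
top of the discrete side of the Askey scheme, and the Hahn, Krawtchouk, Meixner
and Jacobi polynomials are among their limits \cite[Ch.~9]{KLS}. We study the
weighted polynomial
\begin{equation}\label{eq:Rdef}
 R=R(x_k)=\Bigl(\frac{w(x_k)}{4y_n}\Bigr)^{1/2}p_n(x_k^2),
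 \qquad \sum_k4x_ky_nR(x_k)^2=1 .
\end{equation}

Write $x=x_k$ and $y=y_n$. Regard $a,b,c,d,x,y$ as the edges of a tetrahedron with
faces $(a,b,x)$, $(c,d,x)$, $(a,d,y)$, $(b,c,y)$. These are nondegenerate
triangles, with areas $A_1,A_2,A_3,A_4$. The squared volume $V^2$, defined by the
Cayley--Menger determinant, can have either sign, and we put $|V|=|V^2|^{1/2}$.
For integers $\alpha,\beta,\gamma$ the number $R$ is, up to sign, the $6j$ symbol
\[
 \{6j\}=\begin{Bmatrix}j_1&j_2&j_3\\j_4&j_5&j_6\end{Bmatrix}
 =\begin{Bmatrix}a-\frac12&b-\frac12&x-\frac12\\[2pt]
 c-\frac12&d-\frac12&y-\frac12\end{Bmatrix}
\]
of $\mathrm{SU}(2)$, and up to symmetry every $6j$ symbol arises in this way.

Wigner \cite[Ch.~27]{Wigner} predicted that $\{6j\}^2$ is $1/(24\pi V)$ on
average. In 1968 Ponzano and Regge \cite{PR} proposed the formula
\begin{equation}\label{eq:PR}
 \{6j\}\approx\frac1{\sqrt{12\pi V}}
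 \cos\Bigl(\sum_{i=1}^6(j_i+\tfrac12)\theta_i+\frac\pi4\Bigr)\qquad(V^2>0),
\end{equation}
where the $\theta_i$ are the exterior dihedral angles. We determine for which
spins \eqref{eq:PR} is valid, and we bound the symbol for all spins.

In the Jacobi limit the second question is the problem of Erd\'elyi, Magnus and
Nevai (EMN) \cite{EMN}. With $S=\alpha+\beta+1$, Krasikov's refinement
\cite{KrasikovEMN} of their conjecture says that the orthonormal Jacobi
polynomials satisfy
\begin{equation}\label{eq:EMN}
 (1-t)^{\alpha+\frac12}(1+t)^{\beta+\frac12}p_n^{(\alpha,\beta)}(t)^2
 \le C\max\bigl\{1,S^{1/3},S^{1/2}(n+1)^{-1/6}\bigr\}.
\end{equation}

\subsection*{What was known}
Krasikov \cite{KrasikovUpper} proved \eqref{eq:EMN} for $n\ge6$ and
$\alpha,\beta\ge(1+\sqrt2)/4$, along with a uniform bound in the oscillatory
interval. Haagerup and Schlichtkrull \cite{HS} found another uniform Jacobi
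inequality. Bai and Li \cite{BaiLi} recently combined these with contiguous
relations to obtain \eqref{eq:EMN} for all $\alpha,\beta\ge-\frac12$. Their paper
is the starting point of this one.

Ponzano and Regge arrived at \eqref{eq:PR} heuristically. They also proposed an
Airy approximation near $V=0$, in which the scale $(A_1A_2A_3A_4)^{1/3}$ already
appears. Schulten and Gordon \cite{SG2} derived both by a formal WKB argument.
Roberts \cite{Roberts} proved \eqref{eq:PR} when six fixed spins forming a
nondegenerate tetrahedron are multiplied by a factor tending to infinity. Later
proofs and complete expansions \cite{Gurau,Charles,GV} likewise dilate all the
spins together. For Hahn and Racah polynomials there are asymptotic formulae in
prescribed scaling regimes; see \cite{BKMM,WW}.

These results do not give uniform control when the tetrahedron degenerates or its
edges have different orders of magnitude, as they do in the limit transitions of
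the Askey scheme. We know of no earlier error bound in \eqref{eq:PR}, and no
inequality $\{6j\}^2\le C/|V|$, valid for all spins.

\subsection*{Results}
The letter $C$, and all constants implied by $O$, $\lesssim$ and $\asymp$, are
absolute unless we say otherwise. The theorems hold for all
$N,\alpha,\beta,\gamma,k,n$ as above.

\begin{theorem}[Uniform envelope]\label{thm:main}
We have
\[
 R^2\le\frac{C}{|V|+(A_1A_2A_3A_4)^{1/3}} .
\]
\end{theorem}

When $V^2>0$, let $\phi_a,\dots,\phi_y$ be the interior dihedral angles, and put
\[
 T=a\phi_a+b\phi_b+c\phi_c+d\phi_d+x\phi_x+y\phi_y,
 \qquad \xi=\frac{V^3}{A_1A_2A_3A_4}.
\]

\begin{theorem}[Uniform Ponzano--Regge formula]\label{thm:PR}
If $V^2>0$, then
\[
 \Bigl|\sqrt{12\pi V}\,R-\cos\Bigl(T-\pi(n+a+c)-\frac\pi4\Bigr)\Bigr|
 \le C\min\{1,\xi^{-1}\}.
\]
\end{theorem}

\begin{corollary}[$6j$ symbols]\label{cor:6j}
Every $6j$ symbol whose four triads are admissible obeys the bound of
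Theorem~\ref{thm:main}. If $V^2>0$, then also
\[
 \Bigl|\sqrt{12\pi V}\,\{6j\}
 -\cos\Bigl(\sum_{i=1}^6(j_i+\tfrac12)\theta_i+\frac\pi4\Bigr)\Bigr|
 \le C\min\Bigl\{1,\frac{A_1A_2A_3A_4}{V^3}\Bigr\}.
\]
\end{corollary}

So \eqref{eq:PR} holds along every sequence of spins for which the single
quantity $\xi$ tends to infinity. The next theorem shows that both terms of the
envelope, and the error term, have the right order. By a \emph{row} we mean the
values at the nodes $x_k$ with $N,\alpha,\beta,\gamma,n$ fixed.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is an absolute constant $\xi_2$ such that the following hold.
\begin{enumerate}
\item[(i)] If $V^2>0$ and $\xi\ge\xi_2$ at a node $x$, then the row contains a
node $x'$ with $V(x')\asymp V(x)$, $\xi(x')\asymp\xi(x)$ and
$R(x')^2\gtrsim1/V(x')$. It also contains a node at which
$R^2\gtrsim(A_1A_2A_3A_4)^{-1/3}$.
\item[(ii)] There is a sequence of $6j$ symbols with $\xi\to\infty$ along which
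the left-hand side in Theorem~\ref{thm:PR} is $\gtrsim\xi^{-1}$.
\end{enumerate}
\end{theorem}

Since its constant is absolute, Theorem~\ref{thm:main} passes to the limit
families. We record two cases. Put $\nu=n+\frac12$, $y=\nu+\frac12(\alpha+\beta)$
and $\lambda=y^{-2}\sqrt{\nu(\nu+\alpha)(\nu+\beta)(\nu+\alpha+\beta)}$.

\begin{corollary}[Hahn and Jacobi polynomials]\label{cor:limits}
Let $\alpha,\beta\ge0$.
\begin{enumerate}
\item[(i)] Let $q_n$ be orthonormal for the Hahn weight
$\varpi_k=\binom{k+\alpha}k\binom{N-1-k+\beta}{N-1-k}$, $0\le k<N$. With
$r=k+\frac12$,
\[
 \varpi_kq_n(k)^2\le\frac{C}{\bigl|\frac14L^2-(r-r_0)^2\bigr|^{1/2}
 +(L/y)^{1/3}\bigl[r(r+\alpha)(N-r)(N+\beta-r)\bigr]^{1/6}},
\]
where $L=\lambda\sqrt{(N-\nu)(N+\nu+\alpha+\beta)}$ and
\[
 r_0=\frac{2N+\beta-\alpha}4+\frac{(\alpha^2-\beta^2)(2N+\alpha+\beta)}{16y^2}.
\]
\item[(ii)] With $t_0=(\beta^2-\alpha^2)/(4y^2)$ and $-1<t<1$,
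\[
 (1-t)^\alpha(1+t)^\beta p_n^{(\alpha,\beta)}(t)^2
 \le\frac{C}{|\lambda^2-(t-t_0)^2|^{1/2}+\bigl(\lambda(1-t^2)/y\bigr)^{1/3}} .
\]
In particular \eqref{eq:EMN} holds.
\end{enumerate}
\end{corollary}

The last assertion is known \cite{KrasikovUpper,BaiLi}. We include it to show that
Theorem~\ref{thm:main} is the Racah form of the EMN--Krasikov bound. Negative
parameters, which \cite{BaiLi} allows for Jacobi polynomials, are not treated
here.

\subsection*{Method}
As a function of $x$, $R$ satisfies a difference equation with two turning points
and several singular points. These can merge in many ways, so matching local
models would lead to many cases. We avoid matching. The polynomial is known at
infinity, and the vertical line through $x$ reaches infinity without coming closer
to any of these points. On that line an explicit approximate solution has total
error $O(1/\xi)$. This yields the phase. Repeating the argument for the dual
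polynomial, of degree $N-1-n$, yields the amplitude. An exact Sonin identity then
controls the region where $\xi$ is bounded or $V^2\le0$.

Integral equations on vertical curves come from the complex WKB method of Buslaev
and Fedotov \cite{BF,FK}. Duality on a finite set is described in \cite{Borodin},
and Sonin's method for differential equations in \cite[\S7.31]{Szego}. The
uniformity comes from Lemmas~\ref{lem:strip} and~\ref{lem:residual} and from the
identity \eqref{eq:sonin}.

\subsection*{Organisation}
The difference equation is set up in \S\ref{sec:normalisation}, and
\S\ref{sec:geometry} gives two facts about tetrahedra. The approximate solution
is built in \S\ref{sec:vertical} and compared with $R$ in \S\ref{sec:oscillatory}.
Theorems~\ref{thm:main} and~\ref{thm:PR} are proved in \S\ref{sec:proof}, and
Theorem~\ref{thm:lower} and Corollary~\ref{cor:limits} in \S\ref{sec:lower}. We
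end with a conjecture in \S\ref{sec:open}.

\section{Normalisation and the difference equation}\label{sec:normalisation}

We write $f^\pm(z)=f(z\pm\frac12)$, and call $e_2,e_2+1,\dots,e_3$ the
\emph{half-nodes}. For any real $y\in(a-d,a+d)$ put
\begin{gather*}
 \Pi(z)=(z^2-e_1^2)(z^2-e_2^2)(e_3^2-z^2)(e_4^2-z^2),\qquad g(z)=\sqrt{\Pi(z)}/z,\\
 h(z)=z^3+(2y^2-a^2-b^2-c^2-d^2)z-e_1e_2e_3e_4/z .
\end{gather*}
If $e_2=0$ then $e_1=0$, so $g$ and $h$ are always continuous on $[e_2,e_3]$, and
$g(e_2)=g(e_3)=0$. Heron's formula gives $\sqrt{\Pi(x)}=16A_1A_2$.

Hinge the faces $(a,d,y)$ and $(b,c,y)$ along $y$. By the law of cosines the
remaining edge satisfies $x^2=\bar x^2-\frac12\Lambda\cos\phi_y$, where
\begin{equation}\label{eq:hinge}
 \bar x^2=a^2+b^2-\frac{(y^2+a^2-d^2)(y^2+b^2-c^2)}{2y^2},
 \qquad\Lambda=\frac{16A_3A_4}{y^2}.
\end{equation}
The tetrahedron therefore exists for $x$ between the \emph{turning points}
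$x_\pm=(\bar x^2\pm\frac12\Lambda)^{1/2}$. The triangle inequality gives
\begin{equation}\label{eq:order}
 |e_1|\le e_2\le x_-<x_+\le e_3\le e_4 .
\end{equation}
Write $\phi=\phi_x$ and $v=24V$. The law of cosines at the edge $x$, together with
$\frac32V=A_1A_2\sin\phi/x=A_3A_4\sin\phi_y/y$, gives
\begin{equation}\label{eq:trig}
 g\cos\phi=-h,\quad g\sin\phi=v,\quad
 v^2=g^2-h^2=4y^2(x^2-x_-^2)(x_+^2-x^2).
\end{equation}
The last identity holds for all $x$. Schl\"afli's formula says that
$\partial T/\partial x=\phi$. From \eqref{eq:trig},
\begin{equation}\label{eq:sin}
 \sin^2\phi(z)=4y^2\cdot\frac{z^2-x_-^2}{z^2-e_2^2}\cdot
 \frac{x_+^2-z^2}{e_3^2-z^2}\cdot\frac{z^2}{z^2-e_1^2}\cdot\frac1{e_4^2-z^2}.
\end{equation}

Now let $y=y_n$ and $H=h^++h^--z$. Define
\[
 \cL f=g^+f(z+1)+g^-f(z-1)+Hf(z),
\]
and define $\tilde\cL$ in the same way with $-H$ in place of $H$. Terms with
coefficient $g(e_2)$ or $g(e_3)$ are omitted. Put
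\[
 \Omega(X)=\prod_k(X-x_k^2),\qquad
 \chi(z)=\frac{\cos\pi(e_3-z)}{\pi\,\Omega(z^2)} .
\]
Both $w$ and $\chi$ are positive on $(e_2-\frac12,e_3+\frac12)$.

\begin{lemma}[Two polynomial solutions]\label{lem:poly}
There are real monic polynomials $u$ and $\tilde u$, of degrees $n$ and $N-1-n$,
such that $F=w^{1/2}u(z^2)$ and $\tilde F=\chi w^{-1/2}\tilde u(z^2)$ satisfy
$\cL F=\tilde\cL\tilde F=0$ on $[x_0,x_{N-1}]$. For some $\mu>0$,
\begin{equation}\label{eq:mu}
 \tilde F(x_k)=(-1)^{N-1-k}\mu F(x_k),\qquad R(x_k)=\sqrt{\mu/(2y)}\,F(x_k).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\epsilon_i=\pm e_i$ with $\prod\epsilon_i=-e_1e_2e_3e_4$. Put
$P(z)=\prod(z+\epsilon_i)$ and $\sigma=\sum\epsilon_i$, and consider
\[
 \mathcal Pf=\frac{P(\frac12+z)}{z+\frac12}f(z+1)
 +\frac{P(\frac12-z)}{z-\frac12}f(z-1)-Hf(z).
\]
Since $\sum\epsilon_i^2=2(a^2+b^2+c^2+d^2)$, expansion gives
$\mathcal P1=((\sigma+1)^2-4y^2)z$. If $f$ is an even polynomial, then
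$f(z\pm1)-f(z)$ vanishes at $z=\mp\frac12$, so $\mathcal Pf-f\mathcal P1$ is an
odd polynomial. Its top coefficient is that of $z^3f''+(2\sigma+3)z^2f'$. Hence
\[
 z^{-1}\mathcal Pz^{2j}=\bigl((2j+\sigma+1)^2-4y^2\bigr)z^{2j}
 +\text{lower even powers}.
\]
For $\epsilon=(e_1,e_2,-e_3,e_4)$ we have $\sigma=2(a-d)$, and the coefficient
first vanishes at $j=n$. For $\epsilon=(-e_1,e_2,-e_3,-e_4)$ we have
$\sigma=-2(a+d)$, and it first vanishes at $j=N-1-n$. This produces monic
solutions $u(z^2)$ and $\tilde u(z^2)$ of $\mathcal Pf=0$.

In both cases $P(z)P(-z)=\Pi(z)$. In the first, $P<0$ on $(e_2,e_3)$ and
$w^+/w^-=P(z)/P(-z)$. In the second, $P>0$ there, and the same relation holds for
$\chi^2/w$, because
\[
 \frac{\chi^+}{\chi^-}=\frac{(z+e_2)(e_3-z)}{(z-e_2)(e_3+z)} .
\]
Substitution gives $\cL F=\tilde\cL\tilde F=0$.

On the nodes, $\cL F=0$ is a symmetric tridiagonal eigenvalue problem with weight
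$x_k$ and spectral parameter $y^2$. So the polynomials $u$ for different $n$ are
orthogonal, and $u$ is a positive multiple of $p_n$. The vector
$(-1)^k\tilde F(x_k)$ solves the same recurrence, which gives the first relation
in \eqref{eq:mu}. As $u\tilde u$ is monic of degree $N-1$,
\[
 1=\sum_k\frac{u\tilde u}{\Omega'}(x_k^2)
 =\sum_k(-1)^{N-1-k}\,2x_k\,F(x_k)\tilde F(x_k)=\mu\sum_k2x_kF(x_k)^2 .
\]
Comparison with \eqref{eq:Rdef} gives the second relation.
\end{proof}

\begin{proof}[Deduction of Corollary~\ref{cor:6j} from
Theorems~\ref{thm:main} and~\ref{thm:PR}]
The $6j$ symbol is invariant under the symmetries of the tetrahedron. It is also
invariant under Regge's symmetry, which fixes $x,y$ and replaces $a,b,c,d$ by
$p-a$, $p-b$, $p-c$, $p-d$, where $2p=a+b+c+d$. That symmetry preserves $V^2$,
$A_1A_2$ and $A_3A_4$, by \eqref{eq:trig} and Heron's formula, and it preserves
$\sum(j_i+\frac12)\theta_i$; see \cite{Roberts,AI}. So we may assume that $d$ is
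the least of the eight numbers $a,\dots,d,p-a,\dots,p-d$. Then $N=2d$ and
\[
 \alpha=a+c-b-d,\qquad\beta=a+b-c-d,\qquad\gamma=b+c-a-d
\]
are permitted parameters. By \cite{SG1} the symbol, as a function of $x$, is
annihilated by $\tilde\cL$, satisfies $\sum4xy\{6j\}^2=1$, and has sign
$(-1)^{a+b+c+d}$ at the last node. Thus $\{6j\}=(-1)^{a+b+c+d+N-1-k}R$. The two
cosines differ by the same sign, because $x+y=n+a+c-(N-1-k)$ and
$\sum(j_i+\frac12)\theta_i=\pi(a+b+c+d+x+y)-T$.
\end{proof}

\section{Two geometric estimates}\label{sec:geometry}

In this section $y\in(a-d,a+d)$ is arbitrary. Put $\ell=x_+-x_-$ and
\[
 \delta(z)=\min_\pm|z-x_\pm|,\qquad D(z)=\min_\pm|z^2-x_\pm^2|,\qquad
 m(x)=\bigl(y^2\Lambda\sqrt{\Pi(x)}\bigr)^{1/3}.
\]
Then $m^3=256A_1A_2A_3A_4$, $v(\bar x)=y\Lambda$ and $\delta(\bar x)\ge\ell/4$.

\begin{lemma}\label{lem:xi}
For $x_-<x<x_+$ we have $D\asymp x\delta$, $v^2\asymp y^2\Lambda D$ and
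\[
 \xi\asymp(v/m)^3\asymp Dv/\sqrt\Pi\asymp\delta\sin\phi .
\]
Each of $D,v,g,m,\xi$ changes by a bounded factor when $x$ moves by at most
$\delta(x)/2$.
\end{lemma}

\begin{proof}
Clearly $D\ge x\delta$. The nearer turning point is at most $2x$, so
$D\le3x\delta$. The larger of $x^2-x_-^2$ and $x_+^2-x^2$ lies in
$[\Lambda/2,\Lambda]$. The other comparisons now follow from \eqref{eq:trig}, and
the last assertion from \eqref{eq:order}.
\end{proof}

\begin{lemma}\label{lem:quant}
If $a-d+\frac13\le y\le a+d-\frac13$, then
$\sin\phi(\bar x)\gtrsim\min\{1,1/\ell\}$.
\end{lemma}

\begin{proof}
Extend $\phi=\arccos(-h/g)$ continuously to $(e_2,e_3)$ by the values $0$ or $\pi$
where $|h|\ge g$. Then $\partial\phi/\partial y=4xy/v$ where $v^2>0$, and
$\int_{x_-}^{x_+}4xy\,v^{-1}\dd x=\pi$. Also $\phi=0$ at $y=a-d$, by the triangle
inequality. Therefore
\[
 \int_{e_2}^{e_3}\phi\dd x=\pi(y-a+d)\ge1,\qquad
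 \int_{e_2}^{e_3}(\pi-\phi)\dd x=\pi(a+d-y)\ge1 .
\]
Let $\varepsilon=\sin\phi(\bar x)$; we may assume $\varepsilon\le\frac14$. Put
$r(x)=\min\{x-e_2,e_3-x\}$. For $x\in(x_-,x_+)$ compare the four fractions in
\eqref{eq:sin} with their values at $\bar x$. The product of the first two grows
by a factor at most $2$, and that of the last two by at most $1+\ell/r(x)$. Hence
\[
 \sin^2\phi(x)\le2\varepsilon^2\bigl(1+\ell/r(x)\bigr).
\]
On the interval where $r\ge4\varepsilon^2\ell$ we get $\sin\phi<1$, so $\phi$
stays on one side of $\pi/2$ there. One of the two integrals above is thus at most
$8\pi\varepsilon^2\ell+\frac\pi2\int_{x_-}^{x_+}\sin\phi\dd x\lesssim\varepsilon\ell$.
\end{proof}

\section{An approximate solution on vertical lines}\label{sec:vertical}

Let $\mathcal D$ be the plane slit along $(-\infty,x_-]$ and $[x_+,\infty)$. By
\eqref{eq:order}, the functions $g,v,A_1,A_2$ and $w^{1/2}$ of $x$ continue
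analytically to $\mathcal D$ without zeros. The sines and cosines of the dihedral
angles therefore continue to $\mathcal D$, and so do the angles themselves and
$T$. We have $T'=\phi$ and $ge^{\pm i\phi}=-h\pm iv$. Put
\[
 W=v^{-1/2}e^{-iT},\qquad W^\sharp(z)=\overline{W(\bar z)}=v^{-1/2}e^{iT},\qquad
 s=\min\{1,|\sin\phi|\}.
\]

In the strip $x_-<\re z<x_+$, the distance from $z$ to $\partial\mathcal D$ is
$\delta(z)$. On a disc about a point of $\mathcal D$ whose radius is half its
distance to $\partial\mathcal D$, the moduli $|g|$ and $|v|$ vary by bounded
factors. Apply Cauchy's estimate to $\phi'=(\sin\phi)'/\cos\phi$ where
$|\sin\phi|\le\frac12$, and to $\phi'=-(\cos\phi)'/\sin\phi$ elsewhere. In the
strip this gives
\begin{equation}\label{eq:cauchy}
 |\phi'|\lesssim s/\delta,\qquad|\phi''|\lesssim s/\delta^2,
 \qquad\text{and also}\qquad|g|+|h|\lesssim|v|/s .
\end{equation}

\begin{lemma}\label{lem:strip}
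Let $z=x+it$ with $x_-<x<x_+$.
\begin{enumerate}
\item[(i)] $0<\re\phi(z)<\pi$.
\item[(ii)] $s(z)\delta(z)\gtrsim\xi(x)$.
\item[(iii)] For large $t$, $z^{1-2y}W(z)$ agrees with a function analytic and
nonzero at $\infty$. As $t\to+\infty$,
$\arg W\to-\frac\pi4-\frac\pi2(a+b+c+d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation take $t>0$.

(i) If $0\le e\le e'<x$, the argument of $(z^2-e'^2)/(z^2-e^2)$ lies in
$[0,\frac\pi2)$. If $e>x$, the argument of $e^2-z^2$ lies in $(-\frac\pi2,0)$ and
increases with $e$. So two of the fractions in \eqref{eq:sin} have arguments in
$[0,\frac\pi2)$ and two in $(-\frac\pi2,0]$. Thus $\sin^2\phi$ avoids
$(-\infty,0]$, and $\re\phi$ cannot reach $0$ or $\pi$.

(ii) By \eqref{eq:sin}, $|\sin\phi|^2/(4y^2)$ is the modulus of
\[
 \frac{z-x_-}{z-e_2}\cdot\frac{x_+-z}{e_3-z}\cdot\frac{x_++z}{e_3+z}\cdot
 \frac z{z+|e_1|}\cdot\frac z{z+e_4}\cdot\frac{z+x_-}{z+e_2}\cdot
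 \frac1{(z-|e_1|)(e_4-z)} .
\]
The first five factors have nondecreasing moduli in $t$. The sixth has modulus in
$[1,2]$. The last is at least $(\delta(x)/\delta(z))^2$ times its value at $t=0$.
Hence $|\sin\phi(z)|\delta(z)\gtrsim\delta(x)\sin\phi(x)$. Now use
$\delta(z)\ge\delta(x)$ and Lemma~\ref{lem:xi}.

(iii) We have $g\sim-z^3$, $h\sim z^3$ and $v\sim-2iyz^2$. By (i), $\phi$ is
analytic at $\infty$ with $\phi\sim2iy/z$. This proves the first claim, and shows
that $\arg v\to\frac\pi2$ and $\re(z\phi)\to0$. Next,
$\cos\phi_y=2(\bar x^2-z^2)/\Lambda$ is nonreal and tends to $\infty$ with
argument tending to $0$. So $\re\phi_y\to0$. Finally
\[
 \sin^2\phi_a=\Bigl(\frac{3aV}{2A_1A_3}\Bigr)^2
 =\Bigl(\frac{ay}{2A_3}\Bigr)^2\,
 \frac{z^2-x_-^2}{z^2-e_1^2}\cdot\frac{x_+^2-z^2}{e_4^2-z^2}.
\]
As in (i), $0<\re\phi_a<\pi$. The right-hand side tends to $(ay/2A_3)^2\ge1$, so
$\re\phi_a\to\frac\pi2$. The same holds for $b$, and for $c$ and $d$ with
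$e_2,e_3$ in place of $e_1,e_4$.
\end{proof}

The Casoratian $\cC[f_1,f_2]=g\,(f_1^+f_2^--f_1^-f_2^+)$ satisfies
\begin{equation}\label{eq:green}
 \cC[f_1,f_2]^+-\cC[f_1,f_2]^-=f_2\cL f_1-f_1\cL f_2 .
\end{equation}
From now on $\xi_0$ is a sufficiently large absolute constant. By
Lemma~\ref{lem:xi}, $\delta(x)$ is large when $\xi(x)\ge\xi_0$.

\begin{lemma}[The residual]\label{lem:residual}
Let $x_-<x<x_+$, $\xi(x)\ge\xi_0$ and $z=x+it$. Then
$J:=\frac i2\cC[W,W^\sharp]=1+O(\delta(z)^{-2})$, and
\begin{equation}\label{eq:residual}
 \Bigl|\frac{\cL W}{vW}(z)\Bigr|+\Bigl|\frac{\cL W^\sharp}{vW^\sharp}(z)\Bigr|
 \lesssim\rho(z):=\frac{\delta(x)^{1/2}}{\xi(x)\,\delta(z)^{3/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta(z)$, $B=v^{-1/2}$ and $\psi=B'/B$, so that
$\psi^{(j)}=O(\delta^{-1-j})$ for $j\le3$. By the midpoint rule and
\eqref{eq:cauchy}, $T^+-T^-=\phi+O(s\delta^{-2})$. Hence
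$J=gB^+B^-\sin(T^+-T^-)=1+O(\delta^{-2})$.

Lemma~\ref{lem:strip}(ii) gives $1/\delta\lesssim s$, so in the same way
\begin{equation}\label{eq:ratio}
 g^\pm\frac{W(z\pm1)}{W(z)}
 =\Bigl[(-h\mp iv)\bigl(1\pm\psi+\tfrac12\psi^2+O(s\delta^{-2})\bigr)\Bigr]^\pm .
\end{equation}
Add these two expressions to $H$. The terms containing $iv$ contribute
$O(|v|\delta^{-2})$, because $2v\psi=-v'$. With \eqref{eq:cauchy} we obtain
\[
 \frac{\cL W}W=M+O(|v|\delta^{-2}),\qquad M=-(h\psi)'-h\psi^2-z .
\]
Since $\xi(x)\lesssim\delta(x)$, we have $\delta^{-2}\lesssim\rho$. It remains to
estimate $M$.

Let $X=z^2$. Then $zh(z)=G(X)$ is a monic quadratic, and
\[
 M=-z\bigl[4(GB_X)_X/B+1\bigr],\qquad G(X)=G_0+G_1(X-x^2)+(X-x^2)^2 .
\]
On the real interval $|X-x^2|\le D(x)/2$ we have
$|G|\le\sqrt\Pi\asymp\sqrt{\Pi(x)}$. So $|G_0|+D(x)|G_1|\lesssim\sqrt{\Pi(x)}$.
The numbers $r_\pm=(X-x^2)/(X-x_\pm^2)$ satisfy
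\[
 |r_\pm-1|=\frac{|x^2-x_\pm^2|}{|z^2-x_\pm^2|}\le\min\{1,\Lambda/D(z)\}.
\]
Also $|B_X/B|\lesssim D(z)^{-1}$, $|B_{XX}/B|\lesssim D(z)^{-2}$ and
$D(z)\ge D(x)$. So the terms with $G_0$ and $G_1$ contribute
$O\bigl(\sqrt{\Pi(x)}/(D(x)D(z))\bigr)$ to the bracket. The rest of the bracket is
\[
 1-2(r_++r_-)+\tfrac14(r_++r_-)^2+r_+^2+r_-^2 .
\]
This vanishes at $r_+=r_-=1$, so it is $O(\Lambda/D(z))$. It obeys the same bound
as the other terms, since $\sqrt{\Pi(x)}\ge D(x)\Lambda/2$ by \eqref{eq:order}.

Finally $|v(z)|\ge v(x)(D(z)/D(x))^{1/2}$ and $D(z)\ge|z|\delta(z)$. By
Lemma~\ref{lem:xi},
\[
 \Bigl|\frac Mv(z)\Bigr|\lesssim\frac{\sqrt{\Pi(x)}}{D(x)v(x)}\cdot
 \frac{|z|}{D(z)}\Bigl(\frac{D(x)}{D(z)}\Bigr)^{1/2}\lesssim\rho(z).
\]
The estimate for $W^\sharp$ follows by conjugation.
\end{proof}

For $\tilde\cL$ we use the phase $\tilde T=\pi z-T$ and
$\tilde W=v^{-1/2}e^{-i\tilde T}=e^{-i\pi z}W^\sharp$. Then
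$0<\re\tilde T'<\pi$ in the strip. Lemma~\ref{lem:residual} holds for
$(\tilde\cL,\tilde W)$ too, because
$\tilde\cL(e^{\pm i\pi z}f)=-e^{\pm i\pi z}\cL f$.

\section{The oscillatory region}\label{sec:oscillatory}

Say that $f$ \emph{has regular limit} $\kappa\ne0$ if
$f=\kappa+\kappa'/z+O(z^{-2})$ as $\im z\to+\infty$ in the strip. In statements
about this limit, and only there, implied constants may depend on the parameters.

\begin{lemma}\label{lem:integral}
Let $F$ be analytic in the strip and real on $(x_-,x_+)$. Suppose that $\cL F=0$
and that $F/W$ has regular limit $\kappa$. Put $K=\frac i2\cC[F,W^\sharp]$. If
$z_0\in(x_-,x_+)$ and $\xi=\xi(z_0)\ge\xi_0$, then
\[
 K(z_0)=\kappa\bigl(1+O(1/\xi)\bigr).
\]
The same holds for $(\tilde\cL,\tilde W)$.
\end{lemma}

\begin{proof}
The two cases have the same proof. After enlarging $\xi_0$,
Lemma~\ref{lem:residual} applies for $|x-z_0|\le2$. Cramer's rule gives
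\begin{equation}\label{eq:cramer}
 J(z)F(\zeta)=K(z)W(\zeta)+\overline{K(\bar z)}\,W^\sharp(\zeta),
 \qquad\zeta=z\pm\tfrac12 .
\end{equation}
Let $\mathcal Z=\{\zeta:|\re\zeta-z_0|\le1\}$, and put
\[
 \mathcal M=\sup_{\mathcal Z}|F|\,|v|^{1/2}e^{-|\im T|},\qquad
 \tau=\max\{0,-\im T\}.
\]
By Lemma~\ref{lem:strip}(i), $\im T$ increases along vertical lines at a rate less
than $\pi$. In particular it has the sign of $\im\zeta$, and so
$\mathcal M<\infty$.

Write $f=F/W$. As $\im z\to+\infty$ we have $f^+-f^-=O(z^{-2})$ and $g/v=O(z)$,
and $T'$ is bounded. Hence
\begin{equation}\label{eq:ends}
 \begin{aligned}
 K(z)&=f^-J+\tfrac i2g(f^+-f^-)W^+(W^\sharp)^-\longrightarrow\kappa,\\
 |K(\bar z)|&=\tfrac12\bigl|g(f^+-f^-)W^+W^-\bigr|=o(e^{2\pi\im z}).
 \end{aligned}
\end{equation}

Fix $\zeta\in\mathcal Z$, and choose $z=\zeta\pm\frac12$ in $\mathcal Z$. Let
$\Upsilon$ be the upward vertical line through $\zeta$, indented towards $z$ by a
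semicircle of radius $1/\delta(\zeta)$ about $\zeta$. Between
$\Upsilon-\frac12$ and $\Upsilon+\frac12$, the only pole of
$K(\eta)/(1-e^{2\pi i(\eta-z)})$ is $\eta=z$. The residue theorem,
\eqref{eq:ends} and \eqref{eq:green} give
\[
 K(z)=\kappa+\frac i2\int_\Upsilon
 \frac{F(\eta)\,\cL W^\sharp(\eta)}{1-e^{2\pi i(\eta-\zeta)}}\dd\eta .
\]
By \eqref{eq:residual} the numerator is $O(\mathcal M\rho e^{2\tau})$. On the
straight part, where $\eta=\zeta+it$, we have
$\tau(\eta)\le\tau(\zeta)+\pi\max\{0,-t\}$, and so
\[
 \frac{e^{2\tau(\eta)}}{|1-e^{-2\pi t}|}\lesssim(1+|t|^{-1})\,e^{2\tau(\zeta)} .
\]
On the semicircle $\tau=\tau(\zeta)+O(1)$, since integrating \eqref{eq:cauchy}
from the real axis gives $|T'|\lesssim\delta$. Now $\int\rho\dd t\lesssim1/\xi$ and
$\rho(\zeta)\log\delta(\zeta)\lesssim1/\xi$. Therefore
\begin{equation}\label{eq:K}
 |K(z)-\kappa|\lesssim\mathcal M\,\xi^{-1}e^{2\tau(\zeta)} .
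\end{equation}
Insert \eqref{eq:K}, at $\zeta$ and at $\bar\zeta$, into \eqref{eq:cramer}. This
gives $\mathcal M\lesssim|\kappa|+\mathcal M/\xi$, so
$\mathcal M\lesssim|\kappa|$ if $\xi_0$ is large. Finally take $z=z_0$ in
\eqref{eq:K}.
\end{proof}

\begin{proposition}\label{prop:osc}
Let $z\in(x_-,x_+)$ be a half-node with $\xi(z)\ge\xi_0$. There is a complex
number $Z$ such that
\[
 R^\pm(z)=\re\bigl(ZW^\pm(z)\bigr),\qquad
 Z=\sqrt{2/\pi}\;e^{i\pi(n+a+c+1/4)}+O\bigl(1/\xi(z)\bigr).
\]
In particular, $|R^\pm|\lesssim v^{-1/2}$ and $|gR^++hR^-|\lesssim v^{1/2}$ at $z$.
\end{proposition}

\begin{proof}
Take $F$ and $\tilde F$ from Lemma~\ref{lem:poly}. Their equations persist in the
strip by analytic continuation. By Stirling's series,
$w(\zeta)^{1/2}\zeta^{-\alpha}(-\zeta^2)^{-\beta/2}$ has regular limit $1$. Since
$2n+\alpha+\beta=2y-1$, Lemma~\ref{lem:strip}(iii) shows that $F/W$ has a regular
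limit $\kappa$, with
\[
 \arg\kappa=\pi n+\tfrac\pi2\alpha+\tfrac\pi4+\tfrac\pi2(a+b+c+d)
 =\pi(n+a+c+\tfrac14).
\]
Next,
\[
 \frac FW\cdot\frac{\tilde F}{\tilde W}
 =\frac{e^{i\pi\zeta}\cos\pi(e_3-\zeta)}\pi\cdot
 \frac{v(\zeta)\,u(\zeta^2)\tilde u(\zeta^2)}{\Omega(\zeta^2)}
\]
has a regular limit of modulus $y/\pi$. So $\tilde F/\tilde W$ has a regular limit
$\tilde\kappa$, and $|\kappa\tilde\kappa|=y/\pi$.

At the half-node $z$, the Casoratians $K$ and $\tilde K$ involve only values at
nodes. So \eqref{eq:mu} gives $|\tilde K(z)|=\mu|K(z)|$. By
Lemma~\ref{lem:integral}, $\mu|\kappa|^2=(y/\pi)(1+O(1/\xi))$. The first assertion
follows from \eqref{eq:cramer} and \eqref{eq:mu}, with
$Z=\sqrt{2\mu/y}\,K(z)/J(z)$. For the last one, argue as in \eqref{eq:ratio} to
get $|gW^+/W^-+h|\lesssim v+g/\delta\lesssim v$.
\end{proof}

\section{The turning points, and proof of Theorems~\ref{thm:main}
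and~\ref{thm:PR}}\label{sec:proof}

Theorem~\ref{thm:main} is the statement that
\begin{equation}\label{eq:goal}
 (|v|+m)R^2\lesssim1\quad\text{at every node.}
\end{equation}

\begin{lemma}\label{lem:small}
The bound \eqref{eq:goal} holds if $y<1$.
\end{lemma}

\begin{proof}
Here $n=0$ and $\alpha+\beta<1$. So at the nodes
$w(x)\asymp(x^2-e_2^2)^\alpha(e_3^2-x^2)^\beta$. This is
$O((cd)^{\alpha+\beta})$, and it has that order when
$N/4\le k+\frac12\le3N/4$, where $x_k\asymp c$. Hence
$R^2=w/\sum4x_kyw(x_k)\lesssim1/(cd)$. On the other hand $e_3^2-e_2^2=4cd$, so
$|v|\le8cd$ and $\Lambda\le4cd$. Also $\sqrt\Pi\le4abcd$, with $a\le2d$ and
$b\le2c$. Thus $m\lesssim cd$.
\end{proof}

Assume from now on that $y\ge1$. Put $\hat y=(y^2-\frac14)^{1/2}$, and mark with a
hat the geometric quantities formed with $\hat y$. Then $\hat h=h-z/2$, so that
\[
 H=\hat h^++\hat h^- .
\]
Since $0<y-\hat y<\frac16$, Lemma~\ref{lem:quant} applies to $\hat y$. The linear
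factors in Heron's formula for $A_3$ and $A_4$ are at least $\frac12$, so
$\hat\Lambda\asymp\Lambda$ and $\hat m\asymp m$.

Extend $R$ by zero off the nodes. At the half-nodes define the Sonin function
\begin{equation}\label{eq:Sigma}
 \Sigma=(gR^++\hat hR^-)^2+\hat v^2(R^-)^2=(gR^-+\hat hR^+)^2+\hat v^2(R^+)^2 .
\end{equation}
Both expressions equal $g^2((R^+)^2+(R^-)^2)+2g\hat hR^+R^-$, so
$\Sigma(e_2)=\Sigma(e_3)=0$. Use the first at $x+\frac12$ and the second at
$x-\frac12$. The squared brackets cancel because $\cL R=0$, and we obtain
\begin{equation}\label{eq:sonin}
 \begin{aligned}
 \Sigma^+(x)-\Sigma^-(x)
 &=\bigl(\hat v^2(x+\tfrac12)-\hat v^2(x-\tfrac12)\bigr)R(x)^2\\
 &=16\hat y^2x\,(X_0-x^2)R(x)^2,
 \end{aligned}
\end{equation}
where $X_0=\frac12(\hat x_-^2+\hat x_+^2)-\frac14$.

\begin{lemma}\label{lem:sonin}
There is an absolute constant $\xi_1$ such that the following hold.
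\begin{enumerate}
\item[(i)] $|\hat v|+\hat m\asymp|v|+m$ on $[x_0,x_{N-1}]$.
\item[(ii)] $\Sigma\lesssim\hat v$ at each half-node where $\hat v^2>0$ and
$\hat\xi\ge\xi_1$.
\item[(iii)] $|\Sigma|\lesssim y\Lambda$ at every half-node.
\item[(iv)] $|R^-|\le|R^+|$ at half-nodes $z\le\hat x_-$, and $|R^+|\le|R^-|$ at
half-nodes $z\ge\hat x_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $16A_1^2=(x^2-e_1^2)(e_4^2-x^2)$ the two factors are at least $x/2$ and
their sum is $4ab$. So $abx\le16A_1^2\le4a^2b^2$, and similarly for the other
faces. Since $ab,cd\ge x/4$, it follows that
$x^2\lesssim A_1A_2\lesssim abcd\lesssim(A_3A_4)^2$. Thus
$x^2\lesssim xg\lesssim m^2$, and
\begin{equation}\label{eq:vhat}
 |\hat v^2-v^2|=|xh-\tfrac14x^2|\lesssim m(m+|v|).
\end{equation}
This proves (i).

(ii) If $\xi_1$ is large, \eqref{eq:vhat} gives $v^2>0$, $v\asymp\hat v$ and
$\xi\ge\xi_0$. Now use Proposition~\ref{prop:osc} and
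$|\hat h-h|\lesssim m\lesssim v$.

(iii) Sum \eqref{eq:sonin} over all nodes. This shows that $X_0$ is the mean of
$x^2$ for the probabilities $4xyR^2$. Partial sums then show that $|\Sigma|$ is at
most $4y$ times the standard deviation. The variance is
$\mathsf a_n^2+\mathsf a_{n+1}^2$, where the $\mathsf a_j$ are the off-diagonal
recurrence coefficients of the $p_j$ and $\mathsf a_0=\mathsf a_N=0$. By
\cite[(9.2.4)]{KLS},
\[
 \mathsf a_j^2=\frac{16A_3^2A_4^2}{y^2(y^2-\frac14)}\bigg|_{y=y_j-\frac12}
 \qquad(0<j<N).
\]
Moving $y$ from $y_n$ by $\frac12$ at most doubles each Heron factor. So the
variance is $O(\Lambda^2)$.

(iv) On $[e_2,\hat x_-]$ we have $|\hat h|\ge g$, and $\hat h$ does not change
sign. If $x+\frac12\le\hat x_-$, the recurrence therefore gives
\[
 g^+\bigl(|R(x+1)|-|R(x)|\bigr)\ge g^-\bigl(|R(x)|-|R(x-1)|\bigr).
\]
Start from $g(e_2)=0$ and use induction. The other side is the same.
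\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:small} and~\ref{lem:sonin}(i), it suffices to prove
\eqref{eq:goal} for $y\ge1$ with hats on $v$ and $m$. \emph{In this proof all
geometric quantities are formed with $\hat y$, and we drop the hats.}

\smallskip
\emph{Case I: $\ell\le20$.} We claim that $R(x)^2\lesssim1/(y(x+D))$, where
$D=D(x)$. For $x\in[x_-,x_+]$ this follows from \eqref{eq:Rdef}, because
$D\le\Lambda\lesssim x$. For $x<x_-$, Lemma~\ref{lem:sonin}(iv) gives
$|R(x')|\ge|R(x)|$ at all nodes $x'\in[x,x_-+\frac12]$. The sum of $2x'$ over
these nodes is at least $\max\{2x,D\}$, so \eqref{eq:Rdef} applies again. The case
$x>x_+$ is the same.

Next, $\Lambda\lesssim\bar x\le x+\delta(x)+\ell\lesssim x+D$. Hence
$|v|\le2y(\Lambda+D)\lesssim y(x+D)$. To bound $m$, note that
\begin{equation}\label{eq:Pi}
 \Pi(x)\lesssim\Pi(x')\bigl(1+D(x)/\Lambda\bigr)^2
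\end{equation}
whenever $x'\in(x_-,x_+)$ lies weakly between $x$ and $\bar x$. Indeed, in passing
from $x'$ to $x$, two factors of $\Pi$ decrease. The other two start from at least
$\Lambda/2$ and increase by at most $\Lambda/2+D$. Lemma~\ref{lem:quant} gives
$\sqrt{\Pi(\bar x)}=\bar xy\Lambda/\sin\phi(\bar x)\lesssim\bar xy\Lambda$. So
\[
 m^3\lesssim y^3\bar x\Lambda(\Lambda+D)\lesssim y^3(x+D)^3,
\]
and \eqref{eq:goal} follows.

\smallskip
\emph{Case II: $\ell>20$.} Let $\bar z$ be the last half-node not exceeding
$\bar x$. We treat the nodes $x\le\bar z+\frac12$. The argument for the others is
its mirror image in the variable $x^2$, with $e_3,e_4$ in place of $e_2,e_1$.

By Lemmas~\ref{lem:xi} and~\ref{lem:quant}, $\xi(\bar z)\gtrsim1$. If
$\xi(\bar z)<\xi_1$, put $z_*=\bar z$. Otherwise let $z_*>x_-$ be the least
half-node such that $\xi\ge\xi_1$ at all half-nodes of $[z_*,\bar z]$. A star will
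denote a value at $z_*$. Taking $\xi_1$ large, we have $\delta_*\ge4$ and
$\xi_*\asymp1$ in both cases. Thus
\[
 m_*\asymp v_*,\qquad v_*^2\asymp y^2\Lambda D_*,\qquad\sqrt{\Pi_*}\asymp v_*D_* .
\]
By Lemma~\ref{lem:sonin}(ii) or (iii), $\Sigma\lesssim v$ at the half-nodes of
$[z_*,\bar z]$. There also $m\lesssim v$. So \eqref{eq:Sigma} proves
\eqref{eq:goal} for $z_*<x\le\bar z+\frac12$.

On $[e_2,z_*]$ the function $v^2$ increases. By \eqref{eq:sonin}, $\Sigma$ is
nondecreasing there, and so $0\le\Sigma\lesssim v_*$. Let $z_1$ be the first
half-node exceeding $x_-$, and let $x<z_*$ be a node.

Suppose first that $D=D(x)\ge D_*$. Then $x<x_-$ and
$|v(x)|^2=4y^2D(\Lambda+D)\ge v_*^2(1+D/\Lambda)$. So $m\lesssim|v|$ by
\eqref{eq:Pi}. Sum \eqref{eq:sonin} from $x$ to $z_1-\frac12$ and use
Lemma~\ref{lem:sonin}(iv). This gives
\[
 |v(x)|^2R(x)^2\le\Sigma(z_1)\lesssim v_*\le|v(x)|,
\]
which proves \eqref{eq:goal} at $x$.

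If $D(x)<D_*$, then $|v|+m\lesssim v_*$ by \eqref{eq:Pi}. It therefore remains to
prove that $\varrho=\max_{x<z_*}|R(x)|$ satisfies $\varrho^2v_*\lesssim1$. By
Lemma~\ref{lem:sonin}(iv) the maximum is attained at a node $x\ge z_1-\frac12$. At
a half-node $z\in[z_1,z_*]$ we have $|h|\ge g-v$, so \eqref{eq:Sigma} gives
$|R^-|\le|R^+|+\sqrt{2\Sigma}/g$. Consequently
\[
 \varrho\lesssim v_*^{-1/2}
 +\sum_{z_1\le z\le z_*}\frac{z\sqrt{\Sigma(z)}}{\sqrt{\Pi(z)}} .
\]
Put $r=(z^2-e_2^2)/D_*$. Since $z_*^2-z^2\le D_*$,
\[
 \sqrt{\Pi(z)}\ge\frac r{1+r}\sqrt{\Pi_*}\asymp\frac r{1+r}\,v_*D_* .
\]
If $r\le1$, then $\bar x^2-e_2^2\le\Lambda$, and \eqref{eq:sonin} gives
\[
 \Sigma(z)\le\varrho^2\bigl(v^2(z)-v^2(e_2)\bigr)\lesssim\varrho^2v_*^2r .
\]
Taking the geometric mean with $\Sigma\lesssim v_*$, we get
$\Sigma(z)\lesssim v_*(\varrho^2v_*r)^{1/2}$ for $r\le1$. In the variable $r$, the
cell $[z-\frac12,z+\frac12]$ has length $2z/D_*$, and these lengths have a bounded
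sum. On each cell $r$ varies by a bounded factor, because $z\ge e_2+1$. Since
$r^{-3/4}$ is integrable at $0$, we conclude that
\[
 \varrho\,v_*^{1/2}\lesssim1+(\varrho^2v_*)^{1/4}.
\]
Hence $\varrho^2v_*\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PR}]
If $\xi(x)$ exceeds a suitable multiple of $\xi_0$, apply
Proposition~\ref{prop:osc} at $x+\frac12$ and use $\frac\pi2v=12\pi V$. Otherwise
the left-hand side is $O(1)$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Limit transitions and lower bounds}\label{sec:lower}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
Theorem~\ref{thm:main} can be written as
\begin{equation}\label{eq:polyform}
 xw(x)p_n(x^2)^2\lesssim
 \frac x{\bigl|\frac14\Lambda^2-(x^2-\bar x^2)^2\bigr|^{1/2}
 +(\Lambda/y)^{1/3}\Pi(x)^{1/6}} .
\end{equation}
By Heron's formula, $\Lambda=L\sqrt{(N+\gamma-\nu)(N+\gamma+\nu+\alpha+\beta)}$.
In both limits below the normalised measures converge with all their moments, so
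the orthonormal polynomials converge too.

For (i) let $\gamma\to\infty$. Then $(x_k^2-e_2^2)/\gamma\to r$, and the
normalised masses tend to the normalised $\varpi_k$. Moreover $x\sim\gamma/2$,
$\Lambda\sim\gamma L$ and $\Pi\sim\gamma^4r(r+\alpha)(N-r)(N+\beta-r)$. By
\eqref{eq:hinge}, $(\bar x^2-e_2^2)/\gamma\to r_0$. So \eqref{eq:polyform}
gives (i).

For (ii) take $\gamma=0$, put $t=1-2x^2/N^2$, and let $N\to\infty$. The nodes have
spacing about $4x/N^2$ in $t$, and the normalised measure tends to the Jacobi
measure. Here $\Lambda\sim\lambda N^2$, $1-2\bar x^2/N^2\to t_0$ and
$\Pi\sim N^8(1-t^2)^2/16$. This gives the stated inequality.

It remains to deduce \eqref{eq:EMN}. Call its left-hand side $Y$. We may assume
$\alpha\ge\beta$, so that $\lambda\asymp\sqrt{\nu(\nu+\beta)}/y$. We have shown
that
\[
 Y\lesssim\Bigl(\frac{1-t^2}{|\lambda^2-(t-t_0)^2|}\Bigr)^{1/2}
 \qquad\text{and}\qquad Y\lesssim(1-t^2)^{1/6}(y/\lambda)^{1/3}.
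\]
Let $n\ge S$. Then $\lambda\asymp1$, and
\[
 \lambda^2-(t-t_0)^2=1-t^2-\frac{\alpha^2(1+t)+\beta^2(1-t)}{2y^2}
 \ge1-t^2-\frac{S^2}{y^2}.
\]
If $1-t^2\ge2S^2/y^2$, the first bound gives $Y\lesssim1$. Otherwise the second
gives $Y\lesssim S^{1/3}$.

Let $n<S$. Then $y\asymp S$, and $\omega=1+t_0+\lambda$ satisfies
$\nu/y\lesssim\omega\lesssim(\nu+\beta)/y$. If $1+t\ge2\omega$, the first bound
gives $Y\lesssim(1+t)^{-1/2}\lesssim(S/\nu)^{1/2}$. Otherwise the second gives
$Y\lesssim S^{1/2}\nu^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
On the interval $|x'-x|\le\delta(x)/2$, the quantities $V$, $\xi$ and $\sin\phi$
vary by bounded factors. The phase in Theorem~\ref{thm:PR} has derivative $\phi$.
Suppose that $\sin\phi(x)$ is below a small absolute constant. Then, modulo $\pi$,
the phase at successive nodes moves monotonically in small steps, through a total
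distance $\gtrsim\xi(x)$. If $\sin\phi(x)$ is not small, two successive phases
differ by an amount bounded away from $\pi\mathbb Z$. In either case, for large
$\xi_2$, the cosine has modulus $\gtrsim1$ at some node $x'$.
Theorem~\ref{thm:PR} then gives $V(x')R(x')^2\gtrsim1$.

Now move from $x$ towards a turning point, one node at a time. By
Lemma~\ref{lem:xi} we meet a node with $\xi_2\le\xi\lesssim1$. Apply the first
assertion there, and note that $V\asymp(A_1A_2A_3A_4)^{1/3}$ when $\xi\asymp1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Take $\alpha=\beta=\gamma=0$. Then $y=n+\frac12$, $x_-=0$, $T(0+)=2\pi a$ and
$\sin(\phi/2)=y/\sqrt{N^2-x^2}$. Fix $n$, put $\vartheta=\pi/3$, and let
$N\to\infty$ with $x/N\to\sin(\vartheta/2)$. The phase in Theorem~\ref{thm:PR}
tends to $y\vartheta-\pi n-\pi/4$. Also $v\sim yN^2\sin\vartheta$ and
$\xi\asymp y$. The Jacobi limit above gives $NR\to(-1)^nP_n(\cos\vartheta)$, where
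$P_n$ is the Legendre polynomial. So the error tends to the modulus of
\[
 \sqrt{\tfrac\pi2y\sin\vartheta}\;P_n(\cos\vartheta)
 -\cos\bigl(y\vartheta-\tfrac\pi4\bigr)
 =\frac{\cot\vartheta}{8y}\sin\bigl(y\vartheta-\tfrac\pi4\bigr)+O(y^{-2}).
\]
The equality is Stieltjes' expansion \cite[Thm.~8.21.5]{Szego}. The sine has
modulus at least $\sin(\pi/12)$. It remains to choose a sufficiently large $N$ for
each large $n$.
\end{proof}

\section{The sharp constant}\label{sec:open}

Theorem~\ref{thm:PR} gives $12\pi VR^2\le1+O(1/\xi)$, and the Legendre limit shows
that the number $1$ cannot be lowered. We expect that no error term is needed.

\begin{conjecture}
If $V^2>0$, then $12\pi VR^2<1$.
\end{conjecture}

For $N=1$ this is true, since $R^2=1/(4xy)$ and $V\le xy/12$. In the Legendre
limit it becomes the sharp form of Bernstein's inequality,
$(n+\frac12)\sin\vartheta\,P_n(\cos\vartheta)^2\le2/\pi$. We have not proved it in
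general, because the argument of \S\ref{sec:proof} loses a constant factor when
$\xi$ is bounded.

\end{document}
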